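\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bl}{\mathbb{L}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\fq}{\mathbb{F}_q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{A short computation of the classes of moduli spaces of sheaves
on plane quartics and quintics.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}\textbf{Abstract.}
Write $M(d,\chi)$ for the moduli space of semistable sheaves on $\p^2$ with
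Hilbert polynomial $dm+\chi$. We give a short proof of Yuan's formulas for the
classes of $M(4,1)$, $M(5,1)$ and $M(5,2)$ in the Grothendieck ring of complex
varieties, including the equality of the last two. The torus fixed components are
unirational of dimension at most 2, so the classes are polynomials in the class of
the affine line. One identity over finite fields then gives all three
polynomials. The proof uses no classification of sheaves, no list of fixed points
and no moduli spaces of $\alpha$-stable pairs.
\end{flushleft}

\section{Introduction.}

Moduli spaces of one-dimensional sheaves on $\p^2$ compactify the relative
Jacobians of plane curves. Their basic geometry is due to Le Potier \cite{LP}.
The sheaves on quartics and quintics were classified by Dr\'ezet and Maican
\cite{DM,Ma1}. In these two degrees Yuan \cite{Yu} found the classes of the smooth
moduli spaces in the Grothendieck ring $K_0(Var_{\bc})$. Our purpose is to obtain
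these classes by a simpler argument.

Let $M(d,\chi)$ parametrize semistable sheaves with Hilbert polynomial $dm+\chi$.
We call $d$ the degree of such a sheaf. When $d$ and $\chi$ are coprime, all these
sheaves are stable and $M(d,\chi)$ is smooth and projective \cite{LP}. Let
$\bl=[\mathbb{A}^1]$, and let $T$ be the two-dimensional torus of $\p^2$. The
proof has two independent halves. The first is qualitative.

\begin{prop}[\textbf{Proposition \ref{poly}}]\label{Ia}
Let $d=4$ or $5$ and let $\chi$ be prime to $d$. Every component of $M(d,\chi)^T$
is rational of dimension at most $2$, and $[M(d,\chi)]\in\bz[\bl]$.
\end{prop}

It is therefore enough to count points over finite fields $\fq$. Put
\[[n]=1+q+\dots+q^{n-1},\qquad t_d=q^{-d(d-1)/2}\,t^d,\]
so that $t_at_b=q^{ab}t_{a+b}$. Let $Z_{d,\chi}$ be the number of pairs
$W\subset C$ over $\fq$, with $C$ a plane curve of degree $d$ and $W$ a subscheme
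of length $\chi-d(3-d)/2$. Define $Z$ and the numbers $z_{d,\chi}$ by
\begin{equation}\label{defz}
Z=1+\sum_{d\geq1,\,\chi}Z_{d,\chi}\,t_dy^{\chi},\qquad
\log Z+q^4[3][10]\,t_5y^2=\sum_{d,\chi} z_{d,\chi}\,t_dy^{\chi}.
\end{equation}

\begin{prop}[\textbf{Proposition \ref{count}}]\label{Ib}
If $d\leq5$ and $\chi\in\{1,2\}$ is prime to $d$, then
$[\chi]\cdot|M(d,\chi)(\fq)|=z_{d,\chi}-q^{\chi}z_{d,-\chi}$.
\end{prop}

Substituting the Betti numbers of the Hilbert schemes of points of $\p^2$, we
recover the two theorems of \cite{Yu}. They are equalities in $K_0(Var_{\bc})$
itself, with no element inverted.

\begin{thm}[\textbf{Theorem \ref{four}}]\label{Ic}
$[M(4,1)]$ is the polynomial of degree $17$ in $\bl$ with coefficients
\[1,2,6,10,14,15,16,16,16,16,16,16,15,14,10,6,2,1.\]
The Euler number is $192$.
\end{thm}

\begin{thm}[\textbf{Theorem \ref{five}}]\label{Id}
$[M(5,1)]$ and $[M(5,2)]$ both equal the polynomial of degree $26$ in $\bl$ with
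coefficients
\begin{gather*}
1,2,6,13,26,45,68,87,100,107,111,112,113,113,113,\\
112,111,107,100,87,68,45,26,13,6,2,1.
\end{gather*}
The Euler number is $1695$.
\end{thm}

\begin{rem}
For $d=5$ the proof in \cite{Yu} treats twelve strata of matrices, and it needs
the class of the locus of length 6 subschemes lying on a conic. Choi and Maican
\cite{CM} and Maican \cite{Ma2,Ma3} start from the classification of sheaves and
determine every torus fixed component together with its tangent weights. We use
the same torus, but only a bound on dimensions.

The work closest to Proposition \ref{Ib} is that of Choi and Chung \cite{CC}. They
obtain the Betti numbers of $M(4,1)$ and $M(5,1)$ from relative Hilbert schemes by
crossing the walls for $\alpha$-stable pairs one at a time. For $(d,\chi)=(5,2)$
one wall is not simple. Chung \cite{Ch} analyses that wall, and he derives the
Betti numbers of $M(5,2)$ from Bridgeland wall-crossing, omitting the details. In
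all degrees, the Betti numbers are given by Bousseau's algorithm \cite{Bou} and
are independent of $\chi$ by Maulik and Shen \cite{MS}. These deeper results
concern cohomology and do not by themselves give classes in $K_0(Var_{\bc})$. None
of the results in this remark is used below.
\end{rem}

\begin{rem}
Proposition \ref{Ib} is a low degree form of the relation between stable pairs and
BPS invariants, whose refined version was conjectured in \cite{CKK}. The
comparison of $\chi$ with $-\chi$ by Serre duality comes from Pandharipande and
Thomas \cite{PT}. Filtering a pair in two ways is the method of Toda \cite{To} and
Bridgeland \cite{Br} for Calabi--Yau threefolds; we carry it out by counting, as
in \cite{HN}. The extra term in (\ref{defz}) comes from a jump of $\Ext^1$ that
was noticed in \cite{Ch}. Equivariant Euler forms on $M(d,1)^T$ are used for a
different purpose by Cao \cite{Cao}.
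\end{rem}

Section 2 contains the proof of Proposition \ref{Ia}, and Section 3 that of
Proposition \ref{Ib}. Theorems \ref{Ic} and \ref{Id} are deduced in Section 4. The
description of an open subset of $M(d,1)$ given in \cite{Yu} is not needed, and we
do not reprove it.

\section{Torus fixed sheaves on $\p^2$.}

In this section we work over $\bc$, with $d$ and $\chi$ coprime and
$M=M(d,\chi)$. By the theorem of Bia{\l}ynicki-Birula \cite{BB}, $M^T$ is smooth
and $M$ is a disjoint union of Zariski locally trivial affine space bundles, one
over each component $Y$ of $M^T$. Thus
\begin{equation}\label{bb}
[M]=\sum_Y\bl^{n_Y}[Y]\qquad\text{for some }n_Y\geq0.
\end{equation}
Every $F\in M^T$ admits a $T$-equivariant structure, because $F$ is simple and a
central extension of $T$ by $\bc^*$ splits (see \cite{Ko}).

Let $D_i=\{x_i=0\}$, $i=1,2,3$, be the coordinate lines. The equivariant line
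bundles on $\p^2$ are the sheaves $\mo(u)=\mo(u_1D_1+u_2D_2+u_3D_3)$ with
$u\in\bz^3$. Those on $D_i$ are the restrictions $L_i(u)=\mo(u)|_{D_i}$.

\begin{lemma}\label{uni}
Every component $Y$ of $M^T$ is unirational.
\end{lemma}
\begin{proof}
Let $F\in M^T$. Since $F$ is pure, $\bigoplus_nH^0(F(n))$ is a finitely generated
$\bz^3$-graded $\bc[x_1,x_2,x_3]$-module of depth 2. Its minimal free resolution
gives an equivariant sequence $0\ra E_1\ra E_0\ra F\ra0$, where $E_0$ and $E_1$
are sums of sheaves $\mo(u)$. For fixed $E_0$ and $E_1$, the equivariant
injections with stable cokernel form an open subset of a vector space, and this
subset maps to $M^T$. So $M^T$ is covered by countably many irreducible images of
rational varieties. As $\bc$ is uncountable, one of these images is dense in $Y$.
\end{proof}

To bound $\dim Y$ we need a remark on graphs.

\begin{lemma}\label{graph}
Consider a bipartite graph with parts of sizes $m$ and $n$. Let $E$ be the number
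of edges, and let $P$ be the number of unordered pairs of distinct vertices with a
common neighbour. Then $E-P\leq\min(m,n)$.
\end{lemma}
\begin{proof}
This is clear if $E=0$. Otherwise delete both ends of an edge $ab$. This removes
$\deg a+\deg b-1$ edges. It also removes at least $\deg a+\deg b-2$ pairs, namely
$\{b,b'\}$ for each neighbour $b'\neq b$ of $a$, and $\{a,a'\}$ for each neighbour
$a'\neq a$ of $b$. So $E-P$ drops by at most 1, and induction applies.
\end{proof}

\begin{lemma}\label{dim}
For every component $Y$ of $M^T$ there are integers $d_1\geq d_2\geq d_3\geq0$
with sum $d$ such that
\begin{equation}\label{bound}
\dim Y\leq1-d_1+d_3+\sum_{i=1}^3\lfloor d_i^2/4\rfloor .
\end{equation}
\end{lemma}
\begin{proof}
For equivariant sheaves put $\chi^T(F,G)=\sum_p(-1)^p\dim\Ext^p(F,G)^T$. This is
additive in each argument. Take $F\in Y$. By stability $\Hom(F,F)=\bc$ and
$\Ext^2(F,F)=\Hom(F,F(-3))^*=0$. Hence
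\[\dim Y=\dim\Ext^1(F,F)^T=1-\chi^T(F,F).\]

The support of $F$ is a union of coordinate lines. If it contains $D_i$, the
subsheaf killed by $x_i$ is a nonzero equivariant vector bundle on $D_i$. An
eigensection of a high twist gives an equivariant subsheaf of degree 1, whose
saturation in $F$ is some $L_i(u)$. By induction $F$ has an equivariant filtration
with $d$ factors of the form $L_i(u)$. Let $d_i$ of them lie on $D_i$, and number
the lines so that $d_1\geq d_2\geq d_3$.

Let $\delta(\cdot)$ be 1 if the condition inside holds, and 0 otherwise. The
number $\chi^T(\mo,\mo(w))$ is 1 if all $w_i\geq0$ or all $w_i<0$, and it is 0
otherwise. Resolve $L_i(u)$ by $\mo(u)(-D_i)\ra\mo(u)$. For $w=v-u$ and
$\{i,j,k\}=\{1,2,3\}$ we get
\begin{align*}
\chi^T(L_i(u),L_j(v))&=-\delta(w_i=-1)\,\delta(w_j=0),\\
\chi^T(L_i(u),L_i(v))&=\big(\delta(w_i=0)-\delta(w_i=-1)\big)
\big(1-\delta(w_j<0)-\delta(w_k<0)\big).
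\end{align*}
In particular $\chi^T(L,L)=1$ for each factor $L$. Therefore
\[\dim Y=1-d+\sum e(L,L'),\qquad e(L,L'):=-\chi^T(L,L')-\chi^T(L',L),\]
where the sum runs over the $\binom d2$ pairs of factors.

For factors $L_i(u)$ and $L_j(v)$ on different lines, $e=0$ unless
\begin{equation}\label{edge}
(u_i,u_j)=(v_i+1,v_j)\quad\text{or}\quad(u_i,u_j)=(v_i,v_j-1).
\end{equation}
In these two cases $e=1$, and we join the two factors by an edge.

For factors $L_i(u)$ and $L_i(u')$ on the same line, order them so that $w=u'-u$
has $w_i\leq0$. Then
\[e=\begin{cases}
-\delta(w_j=0)-\delta(w_k=0)&\text{if }w_i=0,\\
1-\delta(w_j<0)-\delta(w_k<0)&\text{if }w_i=-1,\\
0&\text{if }w_i\leq-2.\end{cases}\]
If they have a common neighbour on $D_j$, then (\ref{edge}) shows that $(w_i,w_j)$
is $(0,0)$ or $(-1,-1)$. The same holds for $D_k$. So in every case
\[e\leq\delta(w_i\text{ is odd})-
\#\{\text{lines on which the two factors have a common neighbour}\}.\]

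At most $\lfloor d_i^2/4\rfloor$ pairs on $D_i$ have $w_i$ odd. Sum over all
pairs, and apply Lemma \ref{graph} to the graph between $D_i$ and $D_j$ for each
$i<j$. This gives
\[\sum e(L,L')\leq\sum_i\lfloor d_i^2/4\rfloor+\sum_{i<j}\min(d_i,d_j).\]
The last sum is $d_2+2d_3$, and (\ref{bound}) follows.
\end{proof}

\begin{prop}\label{poly}
For $d=4,5$, every component of $M^T$ is rational of dimension at most $2$, and
$[M]\in\bz[\bl]$.
\end{prop}
\begin{proof}
The right side of (\ref{bound}) takes the following values.
\[\begin{array}{c|cccc|ccccc}
d_1d_2d_3&400&310&220&211&500&410&320&311&221\\ \hline
\text{bound}&1&0&1&1&2&1&1&1&2\end{array}\]
So each $Y$ is smooth, projective and unirational of dimension at most 2. By the
theorems of L\"uroth and Castelnuovo it is a point, $\p^1$ or a rational surface.
A smooth projective rational surface is obtained from $\p^2$ by blowing up and
down points, and each step changes the class by $\pm\bl$. Thus
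$[Y]\in\bz[\bl]$, and (\ref{bb}) completes the proof.
\end{proof}

\section{Sheaves with a section over a finite field.}

In this section a \emph{sheaf} is a coherent sheaf on $\p^2$ over $\fq$ which is
either zero or pure of dimension 1. We work modulo $t^6$, so only degrees
$d(F)\leq5$ matter. The \emph{slopes} of $F$ are the values of $\chi/d$ on its
Harder--Narasimhan factors. We recall two standard facts.

First, $F\mapsto F^D=\mathcal{E}xt^1(F,\mo(-3))$ is an exact contravariant
involution on sheaves which preserves the degree (see \cite[\S1.1]{HL}). Serre
duality gives $h^0(F^D)=h^1(F)$ and $h^1(F^D)=h^0(F)$. So it changes the signs of
$\chi$ and of the slopes.

Second, a nonzero section of a sheaf generates a subsheaf $\mo_C$, where $C$ is a
plane curve of some degree $c$, and
\begin{equation}\label{chi}
\chi(\mo_C)=c(3-c)/2=1,\ 1,\ 0,\ -2,\ -5\qquad\text{for }c=1,\dots,5.
\end{equation}

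Give a sheaf the weight $w(F)=t_{d(F)}\,y^{\chi(F)}/|\Aut F|$. Sums over sheaves
are taken over isomorphism classes.

\begin{lemma}\label{ext}
Let $F'$ and $G$ be sheaves. Let $n_F$ be the number of subsheaves of $F$ which
are isomorphic to $F'$ and have quotient isomorphic to $G$. Then
\[\sum_Fn_F\,w(F)=|\Hom(F',G(-3))|\cdot w(F')\,w(G).\]
\end{lemma}
\begin{proof}
There are $n_F|\Aut F'||\Aut G|$ exact sequences $0\ra F'\ra F\ra G\ra0$. The
group $\Aut F$ acts on them with stabilizers $\Hom(G,F')$, and the orbits are the
extension classes with middle term $F$. This gives Riedtmann's formula \cite{Ri}
\[\sum_F\frac{n_F}{|\Aut F|}=
\frac{|\Ext^1(G,F')|}{|\Hom(G,F')|\,|\Aut F'|\,|\Aut G|}.\]
Now use $\chi(G,F')=-d(G)d(F')$, $\Ext^2(G,F')=\Hom(F',G(-3))^*$ and
$t_at_b=q^{ab}t_{a+b}$.
\end{proof}

Let $\mu=\pm\frac16$, which is not a slope in degree $\leq5$. Write $F>\mu$ if all
slopes of $F$ exceed $\mu$, and define $F<\mu$ likewise. The zero sheaf satisfies
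both conditions. The slopes are $\geq0$ in the first case and $\leq0$ in the
second. Every $F$ has a unique subsheaf $F_+$ with $F_+>\mu$ and $F/F_+<\mu$.
By (\ref{chi}),
\begin{equation}\label{van}
H^0(G)=0\qquad\text{if }G<\mu\text{ and }d(G)\leq2.
\end{equation}

\begin{defn}
A \emph{pair} $(F,s)$ is a sheaf with a section $s$, possibly zero. Let
$F_s\subset F$ be the saturation of the subsheaf generated by $s$. The pair is
\emph{generating} if $F_s=F$. It is \emph{$\mu$-generating} if $F/F_s>\mu$, that
is, if no nonzero map from $F$ to a sheaf $G<\mu$ kills $s$.
\end{defn}

The \emph{series} of a class of pairs is $\sum_F\sum_sw(F)$, where $s$ runs over
the sections for which $(F,s)$ is in the class.

The series of generating pairs is the series $Z$ of (\ref{defz}); compare
\cite[Proposition B.8]{PT}. Indeed, such a pair has no nontrivial automorphism. If
it has degree $d>0$, it is an inclusion $\mo_C\subset F$ of finite colength, with
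$\deg C=d$. The involution $\mathcal{E}xt^1(-,\mo(-d))$ exchanges these inclusions
with the ideals of $\mo_C$ of the same colength.

We introduce three more series:
\begin{itemize}
\item $A_\mu=\sum_{F>\mu}w(F)$;
\item $X_\mu$, the series of all $\mu$-generating pairs;
\item $R_\mu$, the series of $\mu$-generating pairs with $F<\mu$.
\end{itemize}
Each coefficient is a finite sum, because the sheaves in it form a bounded family.
A $\mu$-generating pair has $\chi(F)\geq\chi(F_s)$. By (\ref{chi}) this is at
least $-5$, and it is nonnegative if $d(F)\leq3$. A nonzero pair counted in
$R_\mu$ has $s\neq0$, so its degree is at least 3 by (\ref{van}). Thus $R_\mu-1$
is divisible by $t^3$ and is a polynomial in $t$ and $y^{-1}$.

It follows that $Z$, $A_\mu$, $X_\mu$, $R_\mu(y)$ and $R_\mu(1/(qy))$ lie in the
subring $\Lambda\subset\mathbb{Q}((y))[t]/(t^6)$ where negative powers of $y$
occur only with $t^4$ and $t^5$. The series involving only monomials
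$t^dy^{\chi}$ with $d\geq2$ and $\chi\geq3$ form an ideal $J$ of $\Lambda$.

We compute $X_\mu$ twice, first with the subsheaf $F_s$ and then with $F_+$.

\begin{lemma}\label{first}
$X_\mu\equiv\big(Z+q^4[3][10]\,t_5y^2\big)A_\mu\pmod J$.
\end{lemma}
\begin{proof}
A $\mu$-generating pair is, in a unique way, an extension of a sheaf $G>\mu$ by a
generating pair $(F',s)$. By Lemma \ref{ext}, $X_\mu-ZA_\mu$ comes only from the
terms with $\Hom(F',G(-3))\neq0$. Such a term has degree at least 2, so modulo $J$
we may assume $\chi(F')+\chi(G)\leq2$.

A nonzero map $F'\ra G(-3)$ does not kill $s$, so $G$ contains some $\mo_C(3)$.
We have $\chi(\mo_C(3))\geq4$, and every quotient of $G$ has $\chi\geq0$. Hence
$\chi(G)\geq4$ and $\chi(F')\leq-2$. Since $d(F')\leq4$, (\ref{chi}) forces
$(F',s)=(\mo_Q,1)$ for a quartic $Q$. Then $G=\mo_\ell(3)$ for a line $\ell$.

Now $\Hom(\mo_Q,\mo_\ell)$ is $\fq$ if $\ell\subset Q$, and zero otherwise. There
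are $[3][10]$ choices of a line and a residual cubic. Since $|\Aut G|=q-1$, each
choice contributes $(q-1)\cdot t_4t_1y^2/(q-1)=q^4t_5y^2$. Finally
$t_5A_\mu=t_5$.
\end{proof}

\begin{lemma}\label{second}
$X_\mu=A_\mu(qy)\,\big(R_\mu(y)+R_{-\mu}(1/(qy))-1\big)$.
\end{lemma}
\begin{proof}
Every map from $F$ to a sheaf $G<\mu$ factors through $F/F_+$. So $(F,s)$ is
$\mu$-generating if and only if the induced pair $(F/F_+,\bar s)$ is.

Suppose $F/F_+\neq0$. Then its degree is at least 3, so $d(F_+)\leq2$. Applying
(\ref{van}) to $F_+^D<-\mu$ gives $H^1(F_+)=0$. Hence $\bar s$ has
$q^{\chi(F_+)}$ lifts to $F$. Also $\Hom(F_+,(F/F_+)(-3))=0$. By Lemma \ref{ext}
these pairs contribute $A_\mu(qy)(R_\mu-1)$.

The remaining pairs are all pairs with $F>\mu$, and we count them by duality. Let
$(F,s)$ be any pair with $F<\mu$. There is a unique subsheaf $F'$ containing $s$
such that $(F',s)$ is $\mu$-generating and $G=F/F'<\mu$, namely the preimage of
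$(F/F_s)_+$. The pair $(F',s)$ is counted in $R_\mu$. Conversely, any extension of
a sheaf $G<\mu$ by a pair counted in $R_\mu$ is $<\mu$. If $F'\neq0$, then
$d(G)\leq2$. By (\ref{van}) every map $F'\ra G(-3)$ then kills $s$, and so it is
zero. Lemma \ref{ext} gives the following identity of series in $y^{-1}$:
\[\sum_{F<\mu}q^{h^0(F)}w(F)=R_\mu\sum_{G<\mu}w(G).\]
Replace $\mu$ by $-\mu$ and $y$ by $1/(qy)$, and dualize. Since
$h^0(F)=h^0(F^D)+\chi(F)$, we get
\[\sum_{F>\mu}q^{h^0(F)}w(F)=R_{-\mu}(1/(qy))\,A_\mu(qy).\]
Adding the two contributions proves the lemma.
\end{proof}

The scheme $M(d,\chi)$ exists over $\bz$ \cite{La}. For coprime $d$ and $\chi$ it
is a fine moduli space. Its $\fq$-points are the semistable sheaves over $\fq$
with these invariants, and each of them has $q-1$ automorphisms.

\begin{prop}\label{count}
If $d\leq5$ and $\chi\in\{1,2\}$ is prime to $d$, then
\[[\chi]\cdot|M(d,\chi)(\fq)|=z_{d,\chi}-q^{\chi}z_{d,-\chi}.\]
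\end{prop}
\begin{proof}
Compare Lemmas \ref{first} and \ref{second}, and take logarithms in $\Lambda/J$.
Since $\log(1+r)=r$ when $t^3$ divides $r$, we obtain
\[\sum z_{d,\chi}t_dy^{\chi}\equiv\log A_\mu(qy)-\log A_\mu(y)
+\big(R_\mu(y)-1\big)+\big(R_{-\mu}(1/(qy))-1\big).\]
Write $f_{d,\chi}$ for the coefficient of $t_dy^\chi$ in a series $f$. On the
right side only $R_\mu(y)$ has negative powers of $y$, and it has no positive
ones. So $z_{d,-\chi}=(R_\mu)_{d,-\chi}$ for both signs of $\mu$, and therefore
\[z_{d,\chi}=(q^\chi-1)(\log A_\mu)_{d,\chi}+q^\chi z_{d,-\chi}.\]

Let $S_\nu$ be the sum of $w(F)$ over the semistable sheaves of slope $\nu$,
including $0$. We have $\Hom(F',G(-3))=0$ when the slopes of $F'$ exceed those of
$G$. Hence the Harder--Narasimhan filtration and Lemma \ref{ext} give
$A_\mu=\prod_{\nu>\mu}S_\nu$. As $d$ and $\chi$ are coprime, $t_dy^\chi$ is the
lowest nonconstant monomial that can occur in $S_{\chi/d}$. Thus
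\[(\log A_\mu)_{d,\chi}=(S_{\chi/d})_{d,\chi}=\frac{|M(d,\chi)(\fq)|}{q-1}.
\qedhere\]
\end{proof}

\section{$M(4,1)$, $M(5,1)$ and $M(5,2)$.}

Define the polynomials
\begin{align*}
\Omega_4(q)&=1+q+4q^2+4q^3+4q^4+q^5+q^6,\\
\Omega_5(q)&=1+q+4q^2+7q^3+13q^4+19q^5+23q^6\\
&\qquad+19q^7+13q^8+7q^9+4q^{10}+q^{11}+q^{12}.
\end{align*}

\begin{thm}\label{four}
$[M(4,1)]=[\p^{11}]\cdot\Omega_4(\bl)$.
\end{thm}

\begin{thm}\label{five}
$[M(5,1)]=[M(5,2)]=[\p^{14}]\cdot\Omega_5(\bl)$.
\end{thm}

Expanding the products gives the coefficients listed in Section 1. The Euler
numbers are $12\cdot16=192$ and $15\cdot113=1695$.

By Ellingsrud and Str{\o}mme \cite{ES}, $Hilb^{[n]}(\p^2)$ has a cell
decomposition. Its class is $h_n(\bl)$, where, in G\"ottsche's form \cite{Go},
\[\sum_nh_n(q)x^n=\prod_{m\geq1}
\frac1{(1-q^{m-1}x^m)(1-q^mx^m)(1-q^{m+1}x^m)}.\]
Thus $h_0=1$, $h_1=[3]$ and $h_2=[3]^2$. The other $h_n$ that we need have the
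following coefficients.
\[\begin{array}{c|l}
h_3&1,2,5,6,5,2,1\\
h_4&1,2,6,10,13,10,6,2,1\\
h_6&1,2,6,13,26,39,47,39,26,13,6,2,1\\
h_7&1,2,6,13,28,49,74,83,74,49,28,13,6,2,1
\end{array}\]

By Proposition \ref{poly}, in each of our three cases
$[M(d,\chi)]=m_{d,\chi}(\bl)$ for some polynomial $m_{d,\chi}$. An equality in
$K_0(Var_\bc)$ involves finitely many varieties and morphisms, so it spreads out
over a finitely generated subring of $\bc$. It then gives an equality of point
counts over every finite field to which that subring maps. Hence there are
infinitely many $q$ for which $|M(d,\chi)(\fq)|=m_{d,\chi}(q)$ in the three cases
and $|Hilb^{[n]}(\p^2)(\fq)|=h_n(q)$ for $n\leq7$. From now on $q$ is one of
these.

\begin{lemma}\label{hilb}
We have $Z_{1,\chi}=[3][\chi]$ for $\chi\geq1$. For $2\leq d\leq5$, $\chi\leq2$
and $n=\chi-d(3-d)/2\geq0$ we have $Z_{d,\chi}=[3d+1-\chi]\,h_n$, with the single
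exception $Z_{5,2}=[14]h_7+q^{14}[3][8]$.
\end{lemma}
\begin{proof}
There are $[3]$ lines, and each has $[n+1]$ subschemes of length $n$. This settles
$d=1$.

The Hilbert function of a subscheme $W$ of length $n$ increases strictly until it
reaches $n$. In degree $d$ it equals $\min(n,d+1)$ if $W$ lies on a line.
Otherwise it equals 3 in degree 1, so it is at least $\min(n,d+2)$ in degree $d$.
In our range $n\leq d+1$, except that $n=7$ for $(d,\chi)=(5,2)$. So
$h^0(I_W(d))=\binom{d+2}2-n=3d+1-\chi$, except for the $[3][8]$ collinear
subschemes of length 7. Each of these lies on $[15]=[14]+q^{14}$ quintics.
\end{proof}

\begin{proof}[Proof of Theorems \ref{four} and \ref{five}]
Put $Z_d=\sum_\chi Z_{d,\chi}y^\chi$. Then $Z_1$ and $Z_2$ are divisible by $y$,
and $Z_3$ has no negative powers of $y$. So the coefficients of $t_4$ and $t_5$ in
$\log Z$ are
\begin{align*}
&Z_4-q^3Z_1Z_3+O(y^2),\\
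&Z_5-q^4Z_1Z_4-q^6Z_2Z_3+q^7Z_1^2Z_3+O(y^3).
\end{align*}
The extra terms in (\ref{defz}) and in Lemma \ref{hilb} add up to $q^4[3][18]$.
Proposition \ref{count} now gives
\begin{align*}
m_{4,1}={}&[12]h_3-q^3[3][10]-q[3][14],\\[4pt]
m_{5,1}={}&[15]h_6-q^4[3]\big([13]h_2+[2][3][14]+[3][15]\big)-q^6[6][10]\\
&-q\big([17]h_4-q^4[3][15]\big),\\[4pt]
[2]\,m_{5,2}={}&[14]h_7+q^4[3][18]\\
&-q^4[3]\big([12]h_3+[2][13]h_2+[3]^2[14]+[4][15]\big)\\
&-q^6[3]\big([6][9]+[5][10]\big)+q^7[3]^2[10]-q^2[18]h_3.
\end{align*}
These equalities hold for infinitely many $q$, so they hold in $\bz[q]$.

The right sides are easily expanded by hand. Let $N=17,26,27$ in the three cases.
After the parentheses are opened, every summand $f$ satisfies $f(q)=q^Nf(1/q)$ and
has exactly one factor $[n]$ with $n\geq9$. Let $U$ be the sum obtained by
deleting these factors. Since $(1-q)[n]=1-q^n$, the right side multiplied by $1-q$
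equals $U(q)-q^{N+1}U(1/q)$. From the table of the $h_n$, the coefficients of $U$
are as follows.
\[\begin{array}{c|l|l}
(d,\chi)&\text{coefficients of }U&U\\ \hline
(4,1)&1,1,4,4,4,1,1&\Omega_4\\
(5,1)&1,1,4,7,13,19,23,19,13,7,4,1,1&\Omega_5\\
(5,2)&1,2,5,11,20,32,42,42,32,20,11,5,2,1,1&[2]\Omega_5+q^{14}
\end{array}\]
So $U(q)-q^{N+1}U(1/q)$ equals $(1-q^{12})\Omega_4$, $(1-q^{15})\Omega_5$ and
$(1-q^{15})[2]\Omega_5$ respectively. Cancelling $1-q$ and $[2]$ in the domain
$\bz[q]$, we find
\[m_{4,1}=[12]\,\Omega_4,\qquad m_{5,1}=m_{5,2}=[15]\,\Omega_5.\]
Substituting $\bl$ for $q$ proves both theorems.
\end{proof}

\end{document}
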